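\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mvmap}{\rightrightarrows}
\newcommand{\setdef}[2]{\left\{ #1 \, \middle| \, #2 \right\}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sAtt}{\mathsf{Att}}
\newcommand{\sInvsetp}{\mathsf{Invset}^{+}}
\newcommand{\incl}{\tilde{\iota}}
\newcommand{\susp}{\Sigma}
\newcommand{\evarphi}{\bar{\varphi}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tN}{\widetilde{N}}
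\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Conley Indices of Hybrid Systems from Transition Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the directed graph used to approximate a dynamical system already contains its Conley indices. Two Vietoris--Rips complexes are built from the relation of having a common successor, and one equation between them produces a map that is shift equivalent to the index map. The construction uses no coordinates, no cell complex on the state space, and no acyclicity condition, and the graph need not be an outer approximation. For outer approximations with connected values on cubical grids, and for Lipschitz maps sampled at the grid vertices, the result is exact at every resolution on an explicit lattice of vertex sets. For Lipschitz hybrid systems with a dwell time, it recovers every finite lattice of attractors, with its suspension Conley indices and a connection matrix, from finitely many noisy observations in physical time, when the guard set and the reset map are unknown. For all hybrid systems on compact ANRs that satisfy the trapping guard condition, including those with Zeno trajectories, two sufficiently fine graphs from any convergent cofiltration suffice.
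\end{abstract}

\section{Introduction}
\label{sec:introduction}

This paper recovers Conley indices and connection matrices of maps, semiflows, and hybrid systems from abstract directed graphs. Computational Conley theory has two inputs. A directed graph on the elements of a grid yields a lattice of attractors, and every finite sublattice of attractors appears at fine resolutions~\cite{KMV1,KMV2}. A cell complex on the state space then yields the indices, provided that the graph encloses the dynamics and satisfies acyclicity conditions~\cite{Arai}. The second input limits the state spaces and the dimensions that can be treated~\cite{RIV}, and it is unavailable when the state space is not known.

For a hybrid system $\cH=(X,\varphi,G,r)$, the relevant space is the suspension $\susp X$, in which an interval joins each point $g$ of the guard set $G$ to its reset $r(g)$~\cite{KGK,RK}. Under the trapping guard condition, Kalies, Rivas, and Wehbe~\cite{KRW} identify the attractor lattice of $\cH$ with that of the semiflow $\Phi$ on $\susp X$, construct grids on $\susp X$, and obtain index pairs from outer approximations of $f_\tau:=\Phi(\tau,\cdot)$. Their grids require explicit knowledge of $G$ and $r$, and their computations are heuristic because sampled graphs need not be outer approximations. They also ask which hybrid systems are described by one given graph.

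Let $\cF:\Xi\mvmap\Xi$ be a finite directed graph, and choose a successor $s(\xi)\in\cF(\xi)$ of each vertex. Call two vertices \emph{linked} if they have a common successor. Let $d_\cF$ be the path metric of this relation and $R_k(\cF)$ its Vietoris--Rips complex at scale $k$. Given an integer $\Lambda\geq2$, let $i:R_{2\Lambda}(\cF)\to R_{16\Lambda^4}(\cF)$ be the inclusion, and let $\sL_\Lambda(\cF)$ be the lattice of sets $\cU\subseteq\Xi$ that contain every vertex within distance $200\Lambda^8$ of $\cF(\cU)$. We study the equation
\begin{equation}
  i\circ h\circ i\simeq s
  \label{eq:main}
\end{equation}
for an unknown map $h$ from the larger complex to the smaller one, where maps and homotopies preserve the subcomplexes spanned by the sets $\cU$. These data \emph{determine the Conley indices} of a map $f$ if \eqref{eq:main} is solvable and, for every solution, $h\circ i$ is shift equivalent to $f$ on a corresponding family of trapping regions $N_\cU$ (Definition~\ref{def:model}). Then $h\circ i$ gives the homotopy Conley index of every pair $(N_\cU,N_\cV)$. On homology and on chains, \eqref{eq:main} is a linear system, and any solution gives the homological indices and, for a semiflow, a connection matrix (Theorem~\ref{thm:algebra}). We prove the following.

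\begin{theorem}
  \label{thm:main}
  Fix $\tau>0$.
  \begin{enumerate}[(i)]
    \item Let $f$ be a continuous self-map of a cube of any dimension. Let $\cF$ be an outer approximation of $f$ on a uniform cubical grid, with connected values and maximal out-degree $D$. Then $\cF$, with $\Lambda=2D$, determines the Conley indices of $f$. If $f$ is $\Lambda$-Lipschitz in the maximum norm, so does the graph obtained by evaluating $f$ at the vertices of the grid only.
    \item Let $\cH$ be a Lipschitz hybrid system with a dwell time, let $\rho=\varepsilon\log(1/\varepsilon)$, and let $\Lambda=\lceil\log^2(1/\varepsilon)\rceil$. Observe the trajectories of an $\varepsilon$-dense finite set of states at the physical times $\tau$ and $\tau+\rho$, with error at most $\varepsilon$. Let $\cF$ have an edge from $x$ to $x'$ if $x'$ is within $\rho$ of an observation of $x$. For all sufficiently small $\varepsilon$, there is a lattice homomorphism
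    \[
      \sL_\Lambda(\cF)\to\sAtt(\cH)
    \]
    for which $\cF$ determines the suspension Conley indices and a connection matrix. Every finite sublattice of $\sAtt(\cH)$ lifts to $\sL_\Lambda(\cF)$ once $\varepsilon$ is small enough.
    \item Let $\cH$ be any hybrid system on a compact ANR that satisfies the trapping guard condition, and let $(\cF_n:\Xi_n\mvmap\Xi_n)$ be a convergent cofiltration of outer approximations of $f_\tau$. For all sufficiently large $n$ and all $m\geq m(n)$, the graphs $\cF_m$ and $\cF_n$ with the refinement maps determine the Conley indices of all nested pairs in $\sInvsetp(\Xi_0,\cF_0)$, and a connection matrix. The graphs $\cF_m$ and $\cF_n$ may be replaced by sampled graphs in which intersecting grid elements share a sample point.
  \end{enumerate}
\end{theorem}

Part (i) is Corollary~\ref{cor:cubical}, and parts (ii) and (iii) are proved in Section~\ref{sec:hybrid}. The first two parts rest on Theorem~\ref{thm:sample}, which is not asymptotic and has no constant depending on dimension. Part (iii) rests on Theorem~\ref{thm:cofiltration}, in which the two complexes in \eqref{eq:main} come from the two graphs. Theorem~\ref{thm:attractor} shows that, for a semiflow, it is enough to cover the global attractor, which may be a fractal of small dimension in a large state space.

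In part (ii), the observed map is discontinuous and no impact is detected. The identification of $g$ with $r(g)$ is found by the graph, because these two states have the same future. We also obtain one answer to the question above: systems with isomorphic graphs have the same indices on $\sL_\Lambda(\cF)$, even if their state spaces, guards, and resets differ (Corollary~\ref{cor:rigidity}). Some restriction of the lattice of forward invariant sets is necessary (Example~\ref{ex:margin}). Our constants are crude, and we make no claim about practical efficiency. Part (ii) excludes grazing and Zeno trajectories, and part (iii) gives no bound on $n$ and $m$.

Earlier results on sampled dynamics use the geometry of the state space. The map induced on homology is inferred from a metric sample in~\cite{EJM,BEJM} and from a possibly nonacyclic correspondence in~\cite{HKMP}, and Conley indices are obtained from data on cubical or witness complexes in~\cite{ABMS,BMMP,Batko}. We take from~\cite{EJM} the idea of comparing a sampled map with an inclusion of complexes. The comparison of a space with a complex by partitions of unity and fillings is classical~\cite{Hu,Hausmann}. With a view to a Conley index for finite data, finite relations are classified up to shift equivalence in~\cite{PMW,AMPW}, but that invariant retains only the period of a strongly connected graph. Complexes of common successors go back to Dowker~\cite{Dowker}, and are studied for dynamical graphs in~\cite{Cote,Timofeyev}. We are not aware of an earlier theorem that recovers the Conley index from the graph alone.

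\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Attractors, Grids, and the Conley Index}

We follow~\cite{KMV1,KMV2}. Lattices are bounded and distributive, and sublattices and homomorphisms respect the bounds. Let $(Y,d)$ be a compact metric space and $f:Y\to Y$ a continuous map. A set $N$ is an \emph{attracting neighborhood} if its $\omega$-limit set satisfies $\omega(N)\subseteq\Int N$, and $\omega(N)$ is then an \emph{attractor}. Attractors form a lattice $\sAtt(Y,f)$, and $\omega$ takes unions and intersections of attracting neighborhoods to joins and meets. By a \emph{trapping region} we mean a compact attracting neighborhood with $f(N)\subseteq N$. The \emph{basin} $W(A)$ is the open set of points whose orbits enter a trapping region of $A$. It does not depend on that region, and so
\begin{equation}
  W(A\vee A')=W(A)\cup W(A'),\quad W(A\wedge A')=W(A)\cap W(A').
  \label{eq:basins}
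\end{equation}
Moreover, $A\subseteq A'$ if and only if $W(A)\subseteq W(A')$.

A \emph{grid} is a finite cover of $Y$ by nonempty regular closed sets $|\xi|$, $\xi\in\Xi$, with disjoint interiors. Put $|\cU|:=\bigcup_{\xi\in\cU}|\xi|$. A grid element that meets $\Int|\cU|$ belongs to $\cU$. A \emph{graph} is a multivalued map $\cF:\Xi\mvmap\Xi$ with nonempty values on a finite set, and $\sInvsetp(\Xi,\cF)$ is the lattice of sets $\cU$ with $\cF(\cU)\subseteq\cU$. A graph on a grid is an \emph{outer approximation} if $f(|\xi|)\subseteq\Int|\cF(\xi)|$ for all $\xi$, so that $\cF(\xi)$ contains every element meeting $f(|\xi|)$. Of a \emph{convergent cofiltration} $(\cF_n)$ of outer approximations we use only that the grids refine one another, that their diameters tend to $0$, and that the distances from $f(|\xi|)$ to the elements of $\cF_n(\xi)$ tend uniformly to $0$.

\begin{theorem}[{\cite{KMV2}; see \cite[Theorem~2.3]{KRW}}]
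  \label{thm:realization}
  For every finite sublattice $\cA\subseteq\sAtt(Y,f)$, there are a grid $\cX$ and a lattice monomorphism $\ell$ from $\cA$ to the subsets of $\cX$ with $f(|\ell(A)|)\subseteq\Int|\ell(A)|$ and $\omega(|\ell(A)|)=A$. Given a convergent cofiltration of outer approximations, $\ell$ can be chosen with values in $\sInvsetp(\Xi_n,\cF_n)$ for any sufficiently large $n$.
\end{theorem}

Endomorphisms $g$ and $f$ in a category are \emph{shift equivalent} if there are morphisms $u,v$ and $k\geq1$ with
\[
  ug=fu,\quad vf=gv,\quad vu=g^k,\quad uv=f^k.
\]
This is an equivalence relation, and it is preserved by functors. Trapping regions $N'\subseteq N$ form an index pair for $\Inv(\cl(N\setminus N'))$. The \emph{homotopy Conley index} of this set is the shift equivalence class of the map induced by $f$ on $N/N'$, in the pointed homotopy category~\cite{Szymczak,FR}. Reduced homology gives the \emph{homological index}.

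Now let $f=\Phi(\tau,\cdot)$ for a semiflow $\Phi$. Then $f$ and $\Phi$ have the same attractors and basins~\cite{KMV2}. Homology is singular, with coefficients in a field $\F$ unless stated otherwise.

\begin{lemma}
  \label{lem:basin}
  If $N$ is a trapping region for $f=\Phi(\tau,\cdot)$ and $W=W(\omega(N))$, then inclusion induces an isomorphism $\varinjlim(H_*(N),f_*)\to H_*(W)$. The same holds for pairs.
\end{lemma}
\begin{proof}
The semiflow is a homotopy from the identity to $f$ on $W$, and every compact subset of $W$ is mapped into $N$ by some $f^k$. Hence each cycle in $W$ is homologous to one in $N$. If a cycle $z$ in $N$ bounds in $W$, then some $f^kz$ bounds in $N$. The five lemma gives the statement for pairs.
\end{proof}

If $N$ is forward invariant under $\Phi$, then $f_*$ is the identity on $H_*(N)$. Thus the Conley index under $\Phi$ of the Morse set between attractors $A'\subseteq A$ is $H_*(W(A),W(A'))$; compare~\cite[Proposition~5.16]{KRW}.

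Let $\cU\mapsto A_\cU$ be a homomorphism from a finite lattice $\sL$ to $\sAtt(Y,\Phi)$, and put $W_\cU:=W(A_\cU)$. Let $\sP$ be the set of join-irreducible elements of $\sL$, and let $p^-$ be the immediate predecessor of $p\in\sP$ in $\sL$. For graded vector spaces $E^p$, write $E_\cU:=\bigoplus_{p\leq\cU}E^p$. A \emph{connection matrix} is a differential $\Delta$ on $E=\bigoplus_pE^p$ with $\Delta(E^p)\subseteq E_{p^-}$ for which some chain map from $E$ to the singular chains $S_*(Y)$ restricts to quasi-isomorphisms $E_\cU\to S_*(W_\cU)$ for all $\cU$~\cite{Franzosa,RS,HMS}.

\subsection{Hybrid Dynamical Systems}

We use the setting of~\cite{KGK,KRW}. A \emph{hybrid system} $\cH=(X,\varphi,G,r)$ has a compact metric state space $X$, a closed guard set $G$, a local semiflow $\varphi$ on $X\setminus G$, and a continuous reset map $r:G\to X$. The \emph{impact time} $\sigma(x)$ is the lifetime of the $\varphi$-orbit of $x$, with $\sigma=0$ on $G$. Orbits of finite lifetime converge to $G$, and $\evarphi$ extends $\varphi$ to these endpoints. The \emph{trapping guard condition} requires that $\sigma$ be finite and continuous on a neighborhood $U$ of $G$, and that $\evarphi$ be continuous on $\setdef{(t,x)}{x\in U,\ 0\leq t\leq\sigma(x)}$.

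The \emph{suspension} $\susp X$ is obtained by attaching $G\times[0,1]$ to $X$ along $(g,0)\mapsto g$ and $(g,1)\mapsto r(g)$. Write $\incl(x)$ and $\pi(g,u)$ for its points. The semiflow $\Phi$ agrees with $\varphi$ on $X\setminus G$ and crosses each attached interval at unit speed.

\begin{theorem}[{\cite[Proposition~6.9]{KGK}, \cite[Theorem~1.1]{KRW}}]
  \label{thm:suspension}
  Under the trapping guard condition, $\Phi$ is a continuous semiflow on the compact metrizable space $\susp X$, and $\incl^{-1}$ is an isomorphism from $\sAtt(\susp X,\Phi)$ to the attractor lattice $\sAtt(\cH)$.
\end{theorem}

The \emph{suspension Conley indices}~\cite{RK} and the connection matrices of $\cH$ are those of $\Phi$.

\section{The Conley Index of a Directed Graph}
\label{sec:graph-index}

The following lemma allows us to use an arbitrary solution of \eqref{eq:main} in place of one that comes from the geometry.

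\begin{lemma}
  \label{lem:category}
  Let $i,s:C\to C'$ be morphisms in a category.
  \begin{enumerate}[(i)]
    \item Suppose that $f:Y\to Y$, $\alpha:C'\to Y$, and $\beta:Y\to C$ satisfy $\alpha i\beta=f$ and $i\beta\alpha i=s$. Then the equation $ihi=s$ has a solution $h:C'\to C$, and $hi$ is shift equivalent to $f$ for every solution.
    \item If $h$ and $h'$ are solutions of $ihi=s$, then $hi$ and $h'i$ are shift equivalent.
  \end{enumerate}
\end{lemma}
\begin{proof}
For (i), $\beta\alpha$ is a solution. Given any solution $h$, put $g:=hi$, $u:=\alpha i$, and $v:=hi\beta$. Then
\begin{align*}
  ug&=\alpha s=(\alpha i\beta)\alpha i=fu,&
  gv&=hs\beta=hi\beta(\alpha i\beta)=vf,\\
  vu&=h(i\beta\alpha i)=hs=g^2,&
  uv&=\alpha s\beta=(\alpha i\beta)^2=f^2.
\end{align*}
For (ii), apply (i) with $Y=C$, $f=h'i$, $\alpha=h'$, and $\beta$ the identity.
\end{proof}

Let $\sL$ be a sublattice of the subsets of a finite set $\Xi$. A \emph{filtered space} is a space $Z$ with subspaces $Z_\cU$, $\cU\in\sL$, that increase with $\cU$. Maps and homotopies are \emph{filtered} if they preserve these subspaces, and the same terms apply to chain complexes. We identify a simplicial complex $C$ on $\Xi$ with its realization and filter it by the full subcomplexes $C_\cU$ on the vertex sets $\cU$. A complex is \emph{flag} if every set of pairwise adjacent vertices is a simplex.

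\begin{definition}
  \label{def:model}
  A \emph{model} $\sM=(C,C',s,\sL)$ consists of flag complexes $C\subseteq C'$ on $\Xi$, with inclusion $i$, a map $s:\Xi\to\Xi$, and a lattice $\sL$ as above. Let $Y$ be filtered by trapping regions $N_\cU$ for $f$ such that $\cU\mapsto\omega(N_\cU)$ is a lattice homomorphism. The model \emph{determines the Conley indices of $f$} on $(N_\cU)$ if the following hold.
  \begin{enumerate}[(i)]
    \item The map $s$ is a filtered simplicial map $C\to C'$.
    \item Equation \eqref{eq:main} has a solution $h$ in the filtered homotopy category.
    \item For one, and hence every, solution, $hi$ is shift equivalent to $f$ in that category.
  \end{enumerate}
\end{definition}

\begin{theorem}
  \label{thm:algebra}
  Suppose that $\sM$ determines the Conley indices of $f$, and let $\cV\subseteq\cU$ belong to $\sL$.
  \begin{enumerate}[(i)]
    \item The map induced by $hi$ on $C_\cU/C_\cV$ represents the homotopy Conley index of $(N_\cU,N_\cV)$.
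    \item Over any coefficient ring, there is a homomorphism $h:H_j(C'_\cU,C'_\cV)\to H_j(C_\cU,C_\cV)$ with $i_*hi_*=s_*$. For every such $h$, the map $hi_*$ represents the homological index in degree $j$.
    \item If $f=\Phi(\tau,\cdot)$ and the coefficients are a field, the eventual image of $hi_*$ is isomorphic to $H_j(W_\cU,W_\cV)$. A connection matrix for $\cU\mapsto\omega(N_\cU)$ is obtained from $\sM$ by finitely many operations of linear algebra.
  \end{enumerate}
\end{theorem}
\begin{proof}
Parts (i) and (ii) follow by applying the quotient and homology functors and then Lemma~\ref{lem:category}(ii). A shift equivalence induces an isomorphism of direct limits, so Lemma~\ref{lem:basin} gives the first claim of (iii).

By the acyclic carrier theorem, simplicial and singular chains are equivalent through maps and homotopies that preserve all subcomplexes. Hence the finite linear system
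\[
  \partial h=h\partial,\quad ihi-s=\partial K+K\partial
\]
has a solution in filtered linear maps $h,K$ of simplicial chains. Take any solution and put $g:=hi$. By Lemma~\ref{lem:category}(ii), $g$ is shift equivalent, up to filtered chain homotopy, to the map induced by $f$ on $S_*(Y)$. Let $u$ be the filtered chain map to $S_*(Y)$ in this equivalence.

For large $k$, let $D:=\im g^k$, and let $D_\cU$ be the image under $g^k$ of the chains of $C_\cU$. By Fitting's lemma, these chains are the direct sum of $D_\cU$, on which $g$ is invertible, and a subcomplex on which $g$ is nilpotent. Therefore each of the maps
\[
  H_*(D_\cU)\to\varinjlim(H_*(C_\cU),g_*)\xrightarrow{\ u_*\ }\varinjlim(H_*(N_\cU),f_*)\to H_*(W_\cU)
\]
is an isomorphism. Thus $u:D_\cU\to S_*(W_\cU)$ is a quasi-isomorphism for every $\cU$.

It remains to construct $(E,\Delta)$ and a chain map $\eta:E\to D$ that restricts to quasi-isomorphisms $E_\cU\to D_\cU$. As in~\cite{Franzosa}, we proceed along a linear extension of $\sP$. Suppose that this has been done for all $\cU$ whose join-irreducible elements precede $p$; these include $p^-$. Choose relative cycles $z\in D_p$ representing a basis of $H_*(D_p/D_{p^-})$. For each of them, write $\partial z=\eta(y)+\partial w$ with $y$ a cycle of $E_{p^-}$ and $w\in D_{p^-}$. Give $E^p$ a basis element $e$ with $\Delta e:=y$ and $\eta(e):=z-w$. Then $\eta$ is a chain map.

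Each new $\cU$ has the form $\cV\cup p$, where $\cV$ has already been treated and $\cV\cap p=p^-$. By \eqref{eq:basins} and excision for open sets, $H_*(W_p,W_{p^-})\to H_*(W_\cU,W_\cV)$ is an isomorphism. Hence so is $H_*(D_p/D_{p^-})\to H_*(D_\cU/D_\cV)$. It follows that $\eta:E_\cU/E_\cV\to D_\cU/D_\cV$ is a quasi-isomorphism, and the five lemma completes the induction. The map $u\eta$ shows that $\Delta$ is a connection matrix.
\end{proof}

Part (ii) involves only simplices of dimension at most $j+1$. For fixed $j$, it takes a number of field operations that is polynomial in the number of vertices.

\section{The Graph Correspondence}
\label{sec:correspondence}

\subsection{Fillings}

\begin{definition}
  \label{def:filling}
  For $0<\delta\leq\gamma$, write $\delta\prec\gamma$ if the following hold in $Y$.
  \begin{enumerate}[(i)]
    \item Let points $y_\xi\in Y$ be assigned to the vertices of a finite simplicial complex $C$, with $d(y_\xi,y_{\xi'})\leq\delta$ on every edge. Then there is a continuous map $\alpha:C\to Y$, called a \emph{filling}, with $d(\alpha(z),y_\xi)\leq\gamma$ whenever $z$ lies in a simplex with vertex $\xi$.
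    \item Any two continuous maps $u,u'$ into $Y$ at uniform distance at most $\delta$ are joined by a homotopy that stays within $\gamma$ of $u$.
  \end{enumerate}
\end{definition}

In a convex subset of a normed space, linear interpolation gives $\delta\prec\delta$. If $Y$ is a compact ANR (absolute neighborhood retract), then for each $\gamma>0$ there is $\delta\prec\gamma$. Indeed, we may embed $Y$ isometrically in a Banach space, interpolate linearly, and apply a neighborhood retraction, which by compactness moves points near $Y$ by a uniformly small amount.

\begin{proposition}
  \label{prop:comparison}
  Let $\sM=(C,C',s,\sL)$ be a model, let $(O_\xi)_{\xi\in\Xi}$ be an open cover of $Y$, and let $x_\xi\in O_\xi$. Suppose that $\delta\prec\gamma\leq\gamma'$, $\delta'\prec\gamma'$, and $2\gamma'\prec\gamma''$, and that the following hold.
  \begin{enumerate}[(a)]
    \item For $y\in O_\xi$, the distances $d(y,x_\xi)$, $d(f(y),f(x_\xi))$, and $d(x_{s(\xi)},f(x_\xi))$ are at most $\delta$.
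    \item Distinct vertices with $O_\xi\cap O_{\xi'}\neq\emptyset$ are adjacent in $C$. Vertices adjacent in $C$ satisfy $d(f(x_\xi),f(x_{\xi'}))\leq\delta$.
    \item Distinct vertices with $d(x_\xi,x_{\xi'})\leq4\gamma$ are adjacent in $C'$. Vertices adjacent in $C'$ satisfy $d(f(x_\xi),f(x_{\xi'}))\leq\delta'$.
    \item If $\xi\in\cU\in\sL$ and $d(x_{\xi'},f(x_\xi))\leq3\gamma''$, then $\xi'\in\cU$.
  \end{enumerate}
  Then $\sM$ determines the Conley indices of $f$ on the sets
  \begin{equation}
    N_\cU:=Y\setminus\bigcup_{\xi\notin\cU}O_\xi.
    \label{eq:regions}
  \end{equation}
\end{proposition}
\begin{proof}
By (a) and (d),
\begin{equation}
  \xi\in\cU\ \text{ and }\ d(y,f(x_\xi))\leq2\gamma''\quad\Longrightarrow\quad y\in N_\cU.
  \label{eq:margin}
\end{equation}
Each $y\in N_\cU$ lies in some $O_\xi$, necessarily with $\xi\in\cU$, and $d(f(y),f(x_\xi))\leq\delta<2\gamma''$. Thus $f(N_\cU)\subseteq\Int N_\cU$. For the same reason, $f(N_{\cU\cup\cV})\subseteq N_\cU\cup N_\cV\subseteq N_{\cU\cup\cV}$. Since also $N_{\cU\cap\cV}=N_\cU\cap N_\cV$, $N_\emptyset=\emptyset$, and $N_\Xi=Y$, the map $\cU\mapsto\omega(N_\cU)$ is a lattice homomorphism.

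We construct the maps required by Lemma~\ref{lem:category}(i). By (b), a partition of unity subordinate to $(O_\xi)$ gives the barycentric coordinates of a map $\beta:Y\to C$, which is filtered by \eqref{eq:regions}. By (b) and (c), the assignment $\xi\mapsto f(x_\xi)$ has fillings $\alpha_0:C\to Y$ and $\alpha:C'\to Y$ with errors $\gamma$ and $\gamma'$. Both are filtered by \eqref{eq:margin}.

First, $\alpha i\simeq\alpha_0$. These maps are within $\gamma+\gamma'\leq2\gamma'$ of each other, so they are joined by a homotopy that stays within $\gamma''$ of $\alpha_0$. On a simplex with vertex $\xi$, it stays within $2\gamma''$ of $f(x_\xi)$. It is therefore filtered.

Second, $\alpha_0\beta\simeq f$. Given $y$, let $\xi$ have a positive coordinate in $\beta(y)$. Then $y\in O_\xi$, so $\alpha_0\beta(y)$ and $f(y)$ are both within $\gamma$ of $f(x_\xi)$. Hence there is a homotopy that stays within $\gamma''$ of $f$. If $y\in N_\cU$, then $\xi\in\cU$, and \eqref{eq:margin} shows that this homotopy is filtered.

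Third, $i\beta\alpha_0\simeq s$. Let $z$ lie in the interior of a simplex $\Gamma$ of $C$. Consider the vertices $\xi'$ that have a positive coordinate in $\beta\alpha_0(z)$, together with the vertices $\xi'=s(\xi)$ for $\xi\in\Gamma$. By (a), all of them satisfy $d(x_{\xi'},\alpha_0(z))\leq\delta+\gamma\leq2\gamma$. By (c), they span a simplex of $C'$. Thus $s$ is simplicial, and the straight-line homotopy from $i\beta\alpha_0$ to $s$ lies in $C'$. If $\Gamma\subseteq\cU$, all these vertices belong to $\cU$, by (d) and because $\alpha_0(z)\in N_\cU$. So $s$ and the homotopy are filtered.

Together, these homotopies give $\alpha i\beta\simeq f$ and $i\beta\alpha i\simeq s$, and Lemma~\ref{lem:category}(i) applies.
\end{proof}

\subsection{A single graph}

For a graph $\cF$, the distance $d_\cF(\xi,\xi')\in\{0,1,\dots,\infty\}$ is the least number of steps between linked vertices that lead from $\xi$ to $\xi'$. The simplices of $R_k(\cF)$ are the sets of $d_\cF$-diameter at most $k$. With $\sL_\Lambda(\cF)$ as in Section~\ref{sec:introduction} and any choice of successors $s$, put
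\[
  \sM_\Lambda(\cF):=\left(R_{2\Lambda}(\cF),\,R_{16\Lambda^4}(\cF),\,s,\,\sL_\Lambda(\cF)\right).
\]

\begin{definition}
  \label{def:sample}
  Let $\Lambda\geq2$ be an integer and $\varepsilon>0$. A graph $\cF$ is a \emph{$(\Lambda,\varepsilon)$-sample} of $f:Y\to Y$ if there are points $x_\xi\in Y$ such that the following hold for all $1\leq t\leq200\Lambda^7$.
  \begin{enumerate}[(S1)]
    \item The open balls $O_\xi$ of radius $\varepsilon$ about $x_\xi$ cover $Y$, and $d(f(y),f(x_\xi))\leq\Lambda\varepsilon$ for $y\in O_\xi$.
    \item If $\xi'\in\cF(\xi)$, then $d(x_{\xi'},f(x_\xi))\leq\Lambda\varepsilon$.
    \item If $d(x_\xi,x_{\xi'})\leq t\varepsilon$, then $d_\cF(\xi,\xi')\leq\Lambda t$.
    \item $t\varepsilon\prec\Lambda t\varepsilon$ in $Y$.
  \end{enumerate}
\end{definition}

\begin{theorem}
  \label{thm:sample}
  Let $f$ be a continuous self-map of a compact metric space $Y$.
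  \begin{enumerate}[(i)]
    \item If $\cF$ is a $(\Lambda,\varepsilon)$-sample of $f$, then $\sM_\Lambda(\cF)$ determines the Conley indices of $f$ on the sets \eqref{eq:regions}.
    \item For every finite sublattice $\cA\subseteq\sAtt(Y,f)$, there is $\varepsilon_\cA>0$ such that every $(\Lambda,\varepsilon)$-sample $\cF$ with $\Lambda^9\varepsilon\leq\varepsilon_\cA$ admits a lattice monomorphism $A\mapsto\cU_A$ from $\cA$ to $\sL_\Lambda(\cF)$ with $\omega(N_{\cU_A})=A$.
  \end{enumerate}
\end{theorem}
\begin{proof}
Applying (S2) to common successors gives
\begin{equation}
  d(f(x_\xi),f(x_{\xi'}))\leq2\Lambda\varepsilon\,d_\cF(\xi,\xi').
  \label{eq:linked}
\end{equation}
For (i), we use Proposition~\ref{prop:comparison} with
\[
  \delta=4\Lambda^2\varepsilon,\quad\gamma=4\Lambda^3\varepsilon,\quad
  \delta'=32\Lambda^5\varepsilon,\quad\gamma'=32\Lambda^6\varepsilon,\quad\gamma''=64\Lambda^7\varepsilon.
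\]
The relations $\prec$ follow from (S4), and (a) follows from (S1) and (S2). Conditions (b) and (c) follow from \eqref{eq:linked} and from (S3) with $t=2$ and $t=16\Lambda^3$. In (d), we have $d(x_{\xi'},x_{s(\xi)})\leq192\Lambda^7\varepsilon+\Lambda\varepsilon\leq200\Lambda^7\varepsilon$. Hence $d_\cF(\xi',s(\xi))\leq200\Lambda^8$ and $\xi'\in\cU$.

For (ii), take $\cX$ and $\ell$ from Theorem~\ref{thm:realization}, and write $Q_A:=|\ell(A)|$. Choose $\mu>0$ such that the closed $\mu$-neighborhood of $f(Q_A)$ lies in $\Int Q_A$ for all $A\in\cA$. If $\Lambda^9\varepsilon$ is small, then $400\Lambda^9\varepsilon\leq\mu/2$, and $f$ maps points at distance at most $\Lambda\varepsilon$ to points at distance at most $\mu/2$. For each $\xi$, choose an element $e(\xi)\in\cX$ that contains $f(x_\xi)$. Then $A\mapsto\cU_A:=e^{-1}(\ell(A))$ is a lattice homomorphism.

Let $\xi\in\cU_A$, $\xi'\in\cF(\xi)$, and $d_\cF(\xi',\xi'')\leq200\Lambda^8$. By (S2), $f(x_{\xi'})$ is within $\mu/2$ of $f^2(x_\xi)\in f(Q_A)$. By \eqref{eq:linked}, $f(x_{\xi''})$ is within $\mu$ of $f(Q_A)$, so $\xi''\in\cU_A$. Thus $\cU_A\in\sL_\Lambda(\cF)$.

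By (S1), $f(N_{\cU_A})$ lies within $\Lambda\varepsilon$ of $Q_A$. So $f^2(N_{\cU_A})\subseteq Q_A$ and $\omega(N_{\cU_A})\subseteq A$. Conversely, if $O_\xi$ meets $A$, then $f(x_\xi)$ is within $\Lambda\varepsilon$ of $f(A)\subseteq f(Q_A)$, so $\xi\in\cU_A$. Thus $A\subseteq N_{\cU_A}$, and $f(A)=A$ gives $\omega(N_{\cU_A})=A$. This also proves injectivity.
\end{proof}

\begin{corollary}
  \label{cor:cubical}
  Let $Y$ be a cube with the maximum norm, divided into cubes of side $\varepsilon$. Each of the following graphs is a $(\Lambda,\varepsilon)$-sample of $f$, and so determines its Conley indices.
  \begin{enumerate}[(i)]
    \item An outer approximation for which each $|\cF(\xi)|$ is connected and consists of at most $D$ cubes, with $\Lambda=2D$.
    \item The graph in which $\cF(\xi)$ consists of the cubes containing the image of a vertex of $|\xi|$, if $f$ is $\Lambda$-Lipschitz.
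  \end{enumerate}
\end{corollary}
\begin{proof}
Let $x_\xi$ be the center of $|\xi|$. Convexity gives (S4). Intersecting cubes share a vertex $v$, and in both cases a cube containing $f(v)$ is a common successor. Cubes whose centers are within $t\varepsilon$ are joined by at most $t$ such steps, which gives (S3). In case (ii), the Lipschitz bound gives (S1) and (S2). In case (i), $|\cF(\xi)|$ contains $f(|\xi|)$ and has diameter at most $D\varepsilon$, which gives (S2). Finally, each $y\in O_\xi$ lies in a cube $\xi'$ that meets $\xi$, and $|\cF(\xi')|$ meets $|\cF(\xi)|$, which gives (S1).
\end{proof}

For a Lipschitz map, the out-degrees of the minimal outer approximations are bounded as $\varepsilon\to0$. By Theorem~\ref{thm:sample}(ii), both constructions then realize every finite sublattice of attractors. Since $\sM_\Lambda(\cF)$ is built from the abstract graph, we also obtain the following.

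\begin{corollary}
  \label{cor:rigidity}
  Suppose that $\cF$ is a $(\Lambda,\varepsilon)$-sample of $f:Y\to Y$ and a $(\Lambda,\varepsilon')$-sample of $f':Y'\to Y'$. Then every nested pair in $\sL_\Lambda(\cF)$ has the same homotopy Conley index for $f$ and for $f'$. If both are fixed-time maps of semiflows, the semiflows have a common connection matrix over $\sL_\Lambda(\cF)$.
\end{corollary}

\subsection{Cofiltrations}

Without quantitative control of $f$ and $Y$, we take the two complexes from different resolutions.

\begin{definition}
  \label{def:coherent}
  Let $(|\xi|)_{\xi\in\Xi_n}$ be finite covers of $Y$ by nonempty closed sets whose diameters tend to $0$, with surjections $b_{mn}:\Xi_m\to\Xi_n$ such that $|\xi|\subseteq|b_{mn}(\xi)|$ for $m\geq n$. Graphs $\cF_n$ on $\Xi_n$ form a \emph{coherent sequence} for $f$ if intersecting elements of $\Xi_n$ are linked in $\cF_n$ and
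  \[
    \max\setdef{\dist\left(f(|\xi|),|\xi'|\right)}{\xi\in\Xi_n,\ \xi'\in\cF_n(\xi)}\to0.
  \]
  A set $\cU\subseteq\Xi_0$ is \emph{trapping} if it contains every element that meets $f(|\cU|)$.
\end{definition}

A convergent cofiltration of outer approximations is coherent, and the sets in $\sInvsetp(\Xi_0,\cF_0)$ are trapping. A coherent sequence is also obtained by sampling: choose a finite set that meets every nonempty intersection $|\xi|\cap|\xi'|$, and let $\cF_n(\xi)$ consist of the elements that contain the image of a sample point in $|\xi|$.

Let $\sL$ be a sublattice of the subsets of $\Xi_0$, and identify $\cU\in\sL$ with $b_{m0}^{-1}(\cU)$. For $m\geq n$, let $C'$ be the flag complex on $\Xi_m$ in which two vertices are adjacent if they are linked in $\cF_m$ or their images under $b_{mn}$ are linked in $\cF_n$. With any choice $s$ of successors in $\cF_m$, put
\[
  \sM_{mn}:=(R_1(\cF_m),C',s,\sL).
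\]

\begin{theorem}
  \label{thm:cofiltration}
  Let $Y$ be a compact ANR, let $(\cF_n)$ be coherent for $f$, and let $\sL$ consist of trapping sets. For all sufficiently large $n$ and all $m\geq m(n)$, the model $\sM_{mn}$ determines the Conley indices of $f$ on the sets $|\cU|$, $\cU\in\sL$.
\end{theorem}
\begin{proof}
Choose $\gamma''>0$ such that, for every $\cU\in\sL$, the closed $3\gamma''$-neighborhood of $f(|\cU|)$ meets no element of $\Xi_0\setminus\cU$. Choose $\gamma'$ with $2\gamma'\prec\gamma''$, and $\delta'\prec\gamma'$. By coherence and uniform continuity, the largest diameter $e_n$ of $f(|\xi|\cup|\xi'|)$ over linked pairs in $\cF_n$ tends to $0$. Fix any $n$ such that $e_m\leq\delta'$ for all $m\geq n$. Choose $\gamma\leq\gamma'$ such that $4\gamma$ is less than the distance between any two disjoint elements of $\Xi_n$, and choose $\delta\prec\gamma$.

For $\xi\in\Xi_m$, pick $x_\xi\in|\xi|$. If $m$ is large, then $e_m\leq\delta$, and sufficiently small open neighborhoods $O_\xi$ of $|\xi|$ satisfy condition (a) of Proposition~\ref{prop:comparison}. Shrink them so that they intersect only when the sets $|\xi|$ do. Then (b) holds. If $d(x_\xi,x_{\xi'})\leq4\gamma$, the elements $b_{mn}(\xi)$ and $b_{mn}(\xi')$ intersect and are linked. Together with $e_m,e_n\leq\delta'$, this gives (c). The choice of $\gamma''$ gives (d).

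Thus $\sM_{mn}$ determines the indices on the sets \eqref{eq:regions}. These satisfy $f(|\cU|)\subseteq N_\cU\subseteq|\cU|$, so the identity and $f$ form a shift equivalence between the two filtrations.
\end{proof}

The global attractor of a semiflow carries the shape of the state space~\cite{KR}. This is reflected in the following result, in which the covered set need not be an ANR or even locally connected.

\begin{theorem}
  \label{thm:attractor}
  Let $\Phi$ be a semiflow on a compact ANR $Y$, let $f=\Phi(\tau,\cdot)$, and let $(\cF_n)$ be coherent for the restriction of $f$ to $Z:=\omega(Y)$. Suppose that each $\cU\in\sL$ contains every element of $\Xi_0$ that meets $T_\cU:=\Phi([\tau,2\tau],|\cU|)$. For all sufficiently large $n$ and all $m\geq m(n)$, the model $\sM_{mn}$ determines the Conley indices of $f$ on trapping regions $N_\cU\subseteq Y$ with $\omega(N_\cU)=\omega(|\cU|)$.
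\end{theorem}
\begin{proof}
The set $A_\cU:=\omega(|\cU|)$ is an attractor in $Z$, and hence in $Y$~\cite{KMV1}. Since $f(|\cU|\cap|\cV|)\subseteq|\cU\cap\cV|$, the map $\cU\mapsto A_\cU$ is a lattice homomorphism. The compact set $T_\cU$ is forward invariant under $\Phi$, contains $A_\cU$, and lies in its basin. Choose $\gamma''$ so that the closed $3\gamma''$-neighborhood of $T_\cU$ lies in this basin and meets no element of $\Xi_0\setminus\cU$. Let $N_\cU$ be the closure of the forward orbit of this neighborhood, except that $N_{\Xi_0}:=Y$. These are trapping regions, forward invariant under $\Phi$.

Choose $\gamma'$, $\delta'$, and $n$ as in the previous proof. Choose $\gamma_1\leq\gamma'$ such that $4\gamma_1$ is less than the distance between disjoint elements of $\Xi_n$. There is $\gamma<\gamma_1$ such that, for each $\cU$, orbits starting within $\gamma$ of $T_\cU$ remain within $\gamma_1$ of $T_\cU$. Indeed, this holds for large times because $A_\cU$ attracts $N_\cU$, and for bounded times by continuity. Choose $\delta\prec\gamma$, a large $m$, points $x_\xi$, and open sets $O_\xi\subseteq Y$ as before. Conditions (a)--(d) hold, but the sets $O_\xi$ cover only a neighborhood of $Z$.

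Since \eqref{eq:margin} holds for the present $N_\cU$, the proof of Proposition~\ref{prop:comparison} gives filtered fillings with $\alpha i\simeq\alpha_0$. Let $\beta_0:\bigcup_\xi O_\xi\to C$ be given by a partition of unity. Choose $T$ such that each $\Phi(T,N_\cU)$ lies in $\bigcup_\xi O_\xi$ and within $\delta$ of $A_\cU$. Then $\beta:=\beta_0\Phi(T,\cdot)$ is filtered. The second homotopy of that proof and the semiflow give $\alpha_0\beta\simeq f\Phi(T,\cdot)\simeq f$.

A partition of unity subordinate to the balls of radius $2\gamma_1$ about the points $x_\xi$ defines a map $\beta_1$ from the closed $\gamma_1$-neighborhood of $Z$ to $C'$. It takes points within $\gamma_1$ of $T_\cU$ into $C'_\cU$. Since $\alpha_0(C_\cU)$ lies within $\gamma$ of $T_\cU$, the homotopy $\beta_1\Phi(t,\cdot)\alpha_0$ is defined and filtered. Therefore
\[
  i\beta\alpha_0\simeq\beta_1\Phi(T,\cdot)\alpha_0\simeq\beta_1\alpha_0\simeq s.
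\]
The first and last homotopies are straight lines: in each, the points $x_\xi$ involved are within $2\gamma_1$ of a common point, so their vertices span a simplex of $C'$. Lemma~\ref{lem:category}(i) completes the proof.
\end{proof}

\section{Finite Realization for Hybrid Systems}
\label{sec:hybrid}

\subsection{The suspension}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By the trapping guard condition, $x\mapsto\evarphi(\sigma(x),x)$ retracts a neighborhood of $G$ onto $G$. Hence $G$ is a compact ANR. The adjunction theorem for compact ANRs~\cite{Hu} shows that $\susp X$, obtained by attaching $G\times[0,1]$ to $X$ along $G\times\{0,1\}$, is a compact ANR. Now apply Theorems~\ref{thm:suspension}, \ref{thm:cofiltration}, and~\ref{thm:algebra}.
\end{proof}

Any member of the cofiltration can serve as $\cF_0$. By Theorems~\ref{thm:realization} and~\ref{thm:suspension}, this covers every finite sublattice of $\sAtt(\cH)$.

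\subsection{Physical time}

\begin{definition}
  \label{def:lipschitz}
  A hybrid system on a compact set $X\subseteq\R^n$ is \emph{Lipschitz with dwell time $\theta>0$} if the following hold.
  \begin{enumerate}[(i)]
    \item There is a Lipschitz retraction $\Pi$ of a neighborhood of $X$ onto $X$.
    \item The map $r$ is Lipschitz, and $\sigma\geq\theta$ on $r(G)$.
    \item The function $\sigma_\theta:=\min\{\sigma,\theta\}$ is Lipschitz, and $\evarphi$ is Lipschitz on $\setdef{(t,x)}{0\leq t\leq\sigma_\theta(x)}$.
  \end{enumerate}
\end{definition}

Condition (iii) implies the trapping guard condition. The reset need not be injective, so plastic impacts are allowed. Fix such a system. Constants below, including those implicit in $O(\cdot)$, depend only on $\cH$ and $\tau$.

Let $\psi_t(x)\in X\setminus G$ be the state at physical time $t$, after any reset at that time. Then $\psi_{t+t'}=\psi_t\psi_{t'}$, and for $0\leq t<\theta$,
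\begin{equation}
  \psi_t(x)=
  \begin{cases}
    \varphi(t,x), & t<\sigma(x),\\
    \varphi\left(t-\sigma(x),r(\evarphi(\sigma(x),x))\right), & \sigma(x)\leq t.
  \end{cases}
  \label{eq:physical}
\end{equation}
Let $q:X\to\hX$ be the quotient that identifies each $g\in G$ with $r(g)$. This is the hybrifold of~\cite{Simic}. We have $q(x)=q(x')$ if and only if $\psi_0(x)=\psi_0(x')$, so $\Psi(t,q(x)):=q(\psi_t(x))$ is well defined. As in~\cite{Burden}, let $d(y,y')$ be the infimum of the lengths $\sum_{k=1}^m|x_k-x_k'|$ of \emph{chains} with $q(x_1)=y$, $q(x_k')=q(x_{k+1})$, and $q(x_m')=y'$. A Lipschitz map on $X$ that is constant on the fibers of $q$ descends to $\hX$ with the same constant. This applies to
\[
  w(x):=\dist(x,G\cup r(G)),
\]
where we put $w:=1$ if $G=\emptyset$. The space $\hX$ appears only in the proofs.

\begin{lemma}
  \label{lem:metric}
  There is $c\geq1$ such that the following hold.
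  \begin{enumerate}[(i)]
    \item If $d(q(x),q(x'))<w(x)$, then $|x-x'|=d(q(x),q(x'))$.
    \item If $w(x)\leq\delta$, $d(q(x),q(x'))\leq\delta$, and $0<c\delta\leq t\leq\theta/2$, then
    \[
      |\psi_t(x)-\psi_t(x')|\leq c\,d(q(x),q(x')).
    \]
    \item $d$ is a metric inducing the quotient topology, and $\Psi$ is Lipschitz on $[0,T]\times\hX$ for every $T$.
    \item Points of $\hX$ at distance at most $\delta\leq1/c$ are joined by a path of length at most $c\delta$.
  \end{enumerate}
\end{lemma}
\begin{proof}
A chain from $q(x)$ of length less than $w(x)$ cannot reach $G\cup r(G)$, so it uses no nontrivial identification. This proves (i).

By \eqref{eq:physical}, for $t\leq\theta/2$ the map $\psi_t$ is Lipschitz on each of the sets $\{\sigma\leq t\}$ and $\{\sigma>t\}$, with a constant independent of $t$. For (ii), let $L$ be a Lipschitz constant of $\sigma_\theta$ and take $c\geq8L$, so that $L\delta\leq t/8\leq\theta/16$. Consider a chain from $q(x)$ to $q(x')$ of length less than $2\delta$. Each of its points is within $3\delta$ of $G$ or of $r(G)$. In the first case $\sigma_\theta\leq3t/8\leq3\theta/16$, and in the second $\sigma_\theta\geq13\theta/16>t$. Since $|\sigma_\theta(x_k)-\sigma_\theta(x_k')|\leq\theta/8$, the points $x_k$ and $x_k'$ fall under the same case. As $\psi_t$ is constant on fibers, summing over the chain proves (ii) for large $c$.

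For (iii), suppose that $d(q(x),q(x'))=0$. If $w(x)>0$, then $x=x'$ by (i). Otherwise, (ii) gives $\psi_t(x)=\psi_t(x')$ for all small $t>0$, and hence for $t=0$. So $d$ is a metric. It induces the quotient topology because $q$ is $1$-Lipschitz and $X$ is compact.

The curves $t\mapsto q(\psi_t(x))$ are concatenations of uniformly Lipschitz arcs, so $\Psi$ is Lipschitz in $t$. Next let $t\leq\theta/2$ and $\sigma(x)\leq t<\sigma(x')$. Then $t-\sigma(x)\leq\sigma_\theta(x')-\sigma_\theta(x)\leq L|x-x'|$. The points $\evarphi(\sigma(x),x)$ and $\evarphi(\sigma(x),x')$ are within $O(|x-x'|)$, and therefore so are $q(\psi_t(x))$ and $q(\psi_t(x'))$. Thus $q\psi_t$ is Lipschitz on all of $X$, uniformly in $t\leq\theta/2$. It descends to $\hX$, and composition gives (iii).

For (iv), take a chain of length less than $2\delta$ and apply $q\Pi$ to the segments $[x_k,x_k']$.
\end{proof}

\begin{lemma}
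  \label{lem:filling}
  There is $c'\geq1$ such that $\delta\prec c'\delta$ in $\hX$ for all $0<\delta\leq1/c'$.
\end{lemma}
\begin{proof}
We define weighted means in $\hX$, averaging before flowing when the points are far from the guard, and after flowing when they are near it. Let $y_0,\dots,y_m$ be pairwise within $\delta$, with representatives $x_k\in X\setminus G$. Let $t_k\geq0$ have sum $1$, and put $\bar w:=\sum t_kw(x_k)$.

If $\bar w\geq3\delta$, then each $w(x_k)\geq2\delta$. By Lemma~\ref{lem:metric}(i), the points $x_k$ are pairwise within $\delta$ and depend continuously on $y_k$. So $z:=\Pi(\sum t_kx_k)$ is within $c_1\delta$ of each $x_k$, for a constant $c_1$. If $\bar w\leq4\delta$, then each $w(x_k)\leq5\delta$. If both inequalities hold, then $w(z)\leq(5+c_1)\delta$.

Put $T:=c(5+c_1)\delta$, and take $\delta$ so small that $T\leq\theta/2$. By Lemma~\ref{lem:metric}(ii), the points $\psi_T(x_k)$ for $\bar w\leq4\delta$, and also $\psi_T(z)$ for $3\delta\leq\bar w\leq4\delta$, are pairwise within $O(\delta)$ and depend continuously on the data. With $\chi:=\min\{1,\max\{0,4-\bar w/\delta\}\}$, define the mean to be
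\[
  q\Pi\Big((1-\chi)\,\psi_T(z)+\chi\sum_kt_k\psi_T(x_k)\Big).
\]
For $\bar w\geq4\delta$, it equals $\Psi(T,q(z))$. Thus it is continuous in the points and weights on each of the three closed ranges of $\bar w$, and hence everywhere. It lies within $O(\delta)$ of each $y_k$, and it does not depend on points of weight zero.

Using barycentric coordinates as weights gives the fillings of Definition~\ref{def:filling}(i). The mean of a single point $y$ is $\Psi(T,y)$. So the means of two maps $u,u'$ at distance at most $\delta$ form a homotopy from $\Psi(T,u)$ to $\Psi(T,u')$. Adding orbit segments of duration $T$ at both ends gives Definition~\ref{def:filling}(ii).
\end{proof}

We next compare $\Psi$ with the suspension semiflow. Define $\kappa:\susp X\to\hX$ by $\kappa(\incl(x)):=q(x)$ and $\kappa(\pi(g,u)):=q(g)$.

\begin{proposition}
  \label{prop:collapse}
  The map $\tA\mapsto\kappa(\tA)$ is a lattice isomorphism $\sAtt(\susp X,\Phi)\to\sAtt(\hX,\Psi)$. The map $\kappa$ has a homotopy inverse such that both maps and both homotopies preserve all basins. In particular, $\Phi$ and $\Psi$ have the same Conley indices for pairs of attractors and the same connection matrices.
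\end{proposition}
\begin{proof}
The map $\kappa$ takes orbits onto orbits. Each passage through an attached interval is followed by time at least $\theta$ in $\incl(X)$, so $\kappa\Phi(t,z)=\Psi(t',\kappa z)$ with $\theta(t-1)/(1+\theta)\leq t'\leq t$. Consequently,
\begin{equation}
  \kappa\left(\omega(\tN,\Phi)\right)=\omega(\kappa\tN,\Psi)\quad\forall\,\tN\subseteq\susp X.
  \label{eq:omega}
\end{equation}
Define a continuous function $v:\susp X\to[0,1]$ by $v(\incl(x)):=1-\sigma_\theta(x)/\theta$ and $v(\pi(g,u)):=1-u$, and put $H_t(z):=\Phi(tv(z),z)$ for $0\leq t\leq1$. The map $H_1$ and the maps $\kappa H_t$ are constant on the fibers of the quotient map $\kappa$. Hence $H_1=\bar\kappa\kappa$ for a continuous $\bar\kappa:\hX\to\susp X$, and $\kappa H_t$ descends to a homotopy from the identity to $\kappa\bar\kappa$. Both homotopies move points forward along orbits.

Let $\tN$ be a forward invariant attracting neighborhood of $\tA$, and put $N:=\bar\kappa^{-1}(\tN)$. Then $N$ is a neighborhood of $\kappa\tA$, since $\bar\kappa\kappa\tA\subseteq\tA$. Also $\tN\subseteq\kappa^{-1}N$ and $\Phi(1,\kappa^{-1}N)\subseteq\tN$. By \eqref{eq:omega}, $\omega(N,\Psi)=\kappa\tA$, so $\kappa\tA$ is an attractor. The same inclusions give $\kappa^{-1}W(\kappa\tA)=W(\tA)$. Therefore $\tA\mapsto\kappa\tA$ is an order embedding, and the maps and homotopies preserve basins. Finally, by \eqref{eq:omega}, the preimage of an attracting neighborhood for $\Psi$ is one for $\Phi$, which proves surjectivity.
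\end{proof}

\subsection{The observed graph}

Let $S\subseteq X$ be a finite set with $\dist(x,S)<\varepsilon$ for all $x\in X$, and let $\rho>0$. For $x\in S$ and $t\in\{\tau,\tau+\rho\}$, let $z_t(x)\in\R^n$ be any point with $|z_t(x)-\psi_t(x)|\leq\varepsilon$. The \emph{observed graph} is
\[
  \cF(x):=\setdef{x'\in S}{|x'-z_\tau(x)|\leq\rho\ \text{ or }\ |x'-z_{\tau+\rho}(x)|\leq\rho}.
\]

\begin{proposition}
  \label{prop:observed}
  There is a constant $c_0$ such that the observed graph is a $(\Lambda,\varepsilon)$-sample of $\Psi(\tau,\cdot)$ whenever
  \[
    c_0\varepsilon\leq\rho\leq\theta/2,\quad\Lambda\geq c_0\rho/\varepsilon,\quad c_0\Lambda^7\varepsilon\leq1.
  \]
\end{proposition}
\begin{proof}
Assign the point $q(x)$ to the vertex $x\in S$. The values of $\cF$ are nonempty if $\rho\geq2\varepsilon$. By Lemma~\ref{lem:metric}(iii), condition (S1) holds, and $d(q(x'),\Psi(\tau,q(x)))=O(\rho)$ for $x'\in\cF(x)$, which gives (S2). Lemma~\ref{lem:filling} gives (S4).

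For (S3), we first show that $x,x'\in S$ are linked if $d(q(x),q(x'))\leq3\varepsilon$. There is a constant $c_2$ such that $d(q\psi_\tau(x),q\psi_\tau(x'))\leq\delta:=c_2\varepsilon$. Take $c_0\geq cc_2+2$. If $w(\psi_\tau(x))>\delta$, then $|\psi_\tau(x)-\psi_\tau(x')|\leq\delta$ by Lemma~\ref{lem:metric}(i). Otherwise, $|\psi_{\tau+\rho}(x)-\psi_{\tau+\rho}(x')|\leq c\delta$ by Lemma~\ref{lem:metric}(ii). So at one of the two times $t$, the states are within $c\delta$. A point of $S$ within $\varepsilon$ of $\psi_t(x)$ is then within $c\delta+2\varepsilon\leq\rho$ of both $z_t(x)$ and $z_t(x')$, and is a common successor.

Now let $d(q(x),q(x'))\leq t\varepsilon$ with $1\leq t\leq200\Lambda^7$. By Lemma~\ref{lem:metric}(iv), these points are joined by a path of length at most $ct\varepsilon$. Divide it into $\lceil ct\rceil$ pieces of length at most $\varepsilon$, and replace each interior division point by a point of $q(S)$ within $\varepsilon$. Consecutive vertices are linked, so $d_\cF(x,x')\leq\lceil ct\rceil\leq\Lambda t$.
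\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For $\rho=\varepsilon\log(1/\varepsilon)$ and $\Lambda=\lceil\log^2(1/\varepsilon)\rceil$, the inequalities of Proposition~\ref{prop:observed} hold for all small $\varepsilon$, and $\Lambda^9\varepsilon\to0$. Theorems~\ref{thm:sample} and~\ref{thm:algebra} give the lattice homomorphism, the indices, a connection matrix, and the lifts of finite sublattices for $\Psi$. Proposition~\ref{prop:collapse} and Theorem~\ref{thm:suspension} transfer them to $\cH$.
\end{proof}

\section{Examples}
\label{sec:examples}

The first example applies Theorem~\ref{thm:main} to two systems from~\cite{KRW}. The second shows why $\sL_\Lambda(\cF)$ cannot be replaced by the lattice of all forward invariant sets.

\begin{example}
  The spiking neuron of~\cite[Section~6.3]{KRW} is given by a polynomial vector field on a forward invariant L-shaped polygon $X$ in the $(v,u)$-plane. The guard is a segment in $\{v=35\}$ on which $\dot v>0$, and the reset is an affine map into $\{v=-50\}$. This system is Lipschitz with a dwell time, so Theorem~\ref{thm:main}(ii) applies. Both $X$ and $G$ are contractible, and hence $\susp X\simeq S^1$. For small $\varepsilon$, the index computed from the observed graph for the pair $(S,\emptyset)$ is therefore $H_*(S^1)$, although the sample fills a contractible region.

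  The bouncing ball on a sublevel set of the energy satisfies the trapping guard condition~\cite{KGK,RK}, but its reset fixes the origin, so it has no dwell time. Its state space is convex, and Theorem~\ref{thm:main}(iii) applies.
\end{example}

\begin{example}
  \label{ex:margin}
  Divide $Y=[-5,5]^2$ into $25$ equal squares, and let $Q=[-1,1]^2$ be the central one. The curve $\Gamma=\partial[-4,4]^2$ meets exactly the $16$ outer squares. For $k\in\Z$, choose a continuous map $f_k:Y\setminus\Int Q\to\Gamma$ that has degree $k$ on $\partial Q$ and takes each of the $24$ squares onto $\Gamma$. Such a map is obtained from $k$ times the polar angle by adding a real function with large oscillation on every square. Extend $f_k$ to a map of $Q$ onto $[-4,4]^2$.

  All the maps $f_k$ have the same minimal outer approximation: $Q$ is sent to all squares, and every other square is sent to the outer ones. The set $Q$ is a Morse set with index pair $(Y,Y\setminus\Int Q)$, and $f_k$ acts on $H_2(Y,Y\setminus\Int Q;\Z)\cong\Z$ as multiplication by $k$. Thus an outer approximation need not determine the indices of all its Morse sets, even when the geometry of the grid is known.
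\end{example}

\begin{thebibliography}{99}

\bibitem{AMPW} E.~Akin, M.~Mrozek, M.~Przybylski, and J.~Wiseman. A complete invariant for shift equivalence for Boolean matrices and finite relations. \emph{Topology Appl.}, 357:109075, 2024.

\bibitem{ABMS} Z.~Alexander, E.~Bradley, J.~D. Meiss, and N.~Sanderson. Simplicial multivalued maps and the witness complex for dynamical analysis of time series. \emph{SIAM J. Appl. Dyn. Syst.}, 14:1278--1307, 2015.

\bibitem{Arai} Z.~Arai, W.~Kalies, H.~Kokubu, K.~Mischaikow, H.~Oka, and P.~Pilarczyk. A database schema for the analysis of global dynamics of multiparameter systems. \emph{SIAM J. Appl. Dyn. Syst.}, 8:757--789, 2009.

\bibitem{Batko} B.~Batko, M.~Gameiro, Y.~Hung, W.~Kalies, K.~Mischaikow, and E.~Vieira. Identifying nonlinear dynamics with high confidence from sparse data. arXiv:2206.13779.

\bibitem{BMMP} B.~Batko, K.~Mischaikow, M.~Mrozek, and M.~Przybylski. Conley index approach to sampled dynamics. \emph{SIAM J. Appl. Dyn. Syst.}, 19:665--704, 2020.

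\bibitem{BEJM} U.~Bauer, H.~Edelsbrunner, G.~Jab{\l}o\'nski, and M.~Mrozek. \v{C}ech--Delaunay gradient flow and homology inference for self-maps. \emph{J. Appl. Comput. Topol.}, 4:455--480, 2020.

\bibitem{Burden} S.~A. Burden, H.~Gonzalez, R.~Vasudevan, R.~Bajcsy, and S.~S. Sastry. Metrization and simulation of controlled hybrid systems. \emph{IEEE Trans. Automat. Control}, 60:2307--2320, 2015.

\bibitem{Cote} D.~Desjardins C\^ot\'e. Dowker complexes and filtrations on self-relations. arXiv:2301.03739.

\bibitem{Dowker} C.~H. Dowker. Homology groups of relations. \emph{Ann. of Math.}, 56:84--95, 1952.

\bibitem{EJM} H.~Edelsbrunner, G.~Jab{\l}o\'nski, and M.~Mrozek. The persistent homology of a self-map. \emph{Found. Comput. Math.}, 15:1213--1244, 2015.

\bibitem{FR} J.~Franks and D.~Richeson. Shift equivalence and the Conley index. \emph{Trans. Amer. Math. Soc.}, 352:3305--3322, 2000.

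\bibitem{Franzosa} R.~Franzosa. The connection matrix theory for Morse decompositions. \emph{Trans. Amer. Math. Soc.}, 311:561--592, 1989.

\bibitem{HKMP} S.~Harker, H.~Kokubu, K.~Mischaikow, and P.~Pilarczyk. Inducing a map on homology from a correspondence. \emph{Proc. Amer. Math. Soc.}, 144:1787--1801, 2016.

\bibitem{HMS} S.~Harker, K.~Mischaikow, and K.~Spendlove. A computational framework for connection matrix theory. \emph{J. Appl. Comput. Topol.}, 5:459--529, 2021.

\bibitem{Hausmann} J.-C. Hausmann. On the Vietoris--Rips complexes and a cohomology theory for metric spaces. In \emph{Prospects in Topology}, Ann. of Math. Stud. 138, pages 175--188. Princeton University Press, 1995.

\bibitem{Hu} S.-T. Hu. \emph{Theory of Retracts}. Wayne State University Press, 1965.

\bibitem{KMV1} W.~Kalies, K.~Mischaikow, and R.~Vandervorst. Lattice structures for attractors I. \emph{J. Comput. Dyn.}, 1:307--338, 2014.

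\bibitem{KMV2} W.~Kalies, K.~Mischaikow, and R.~Vandervorst. Lattice structures for attractors II. \emph{Found. Comput. Math.}, 16:1151--1191, 2016.

\bibitem{KRW} W.~Kalies, B.~Rivas, and T.~Wehbe. Computation of attractor lattices for a class of hybrid systems. arXiv:2610.15123, 2026.

\bibitem{KR} L.~Kapitanski and I.~Rodnianski. Shape and Morse theory of attractors. \emph{Comm. Pure Appl. Math.}, 53:218--242, 2000.

\bibitem{KGK} M.~D. Kvalheim, P.~Gustafson, and D.~E. Koditschek. Conley's fundamental theorem for a class of hybrid systems. \emph{SIAM J. Appl. Dyn. Syst.}, 20:784--825, 2021.

\bibitem{PMW} M.~Przybylski, M.~Mrozek, and J.~Wiseman. The Szymczak functor and shift equivalence on the category of finite sets and finite relations. \emph{J. Dynam. Differential Equations}, 37:1835--1870, 2025.

\bibitem{RIV} B.~Rivas, K.~Iwasaki, and R.~Vasudevan. An equivariant approach to topological dynamics. arXiv:2611.37198, 2026.

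\bibitem{RK} B.~Rivas and W.~Kalies. Conley index theory for a class of hybrid systems. arXiv:2606.18501, 2026.

\bibitem{RS} J.~W. Robbin and D.~Salamon. Lyapunov maps, simplicial complexes and the Stone functor. \emph{Ergodic Theory Dynam. Systems}, 12:153--183, 1992.

\bibitem{Simic} S.~N. Simi\'c, K.~H. Johansson, J.~Lygeros, and S.~Sastry. Towards a geometric theory of hybrid systems. \emph{Dyn. Contin. Discrete Impuls. Syst. Ser. B}, 12:649--687, 2005.

\bibitem{Szymczak} A.~Szymczak. The Conley index for discrete semidynamical systems. \emph{Topology Appl.}, 66:215--240, 1995.

\bibitem{Timofeyev} T.~Timofeyev, C.~Potvin, B.~Jones, K.~M. Kurianski, M.~Lopez, and S.~Tanweer. Asymmetrically weighted Dowker persistence and applications in dynamical systems. arXiv:2601.04559, 2026.

\end{thebibliography}

\end{document}
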